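\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Empty}[Theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\calA}{\mathscr{A}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calK}{\mathscr{K}}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

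\title[Zygmund's conjecture along sparse radii]{Zygmund's conjecture on Lipschitz differentiation\\ holds along sparse radii\\ in every dimension and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bW_0$ be a Lipschitz field of $m$-planes in $\R^n$. We prove that if $r_j\to0$ fast enough, in terms of the field alone, then every Borel set $A$ satisfies
\[
\lim_{j\to\infty}\frac{\calH^m[A\cap\bB(x,r_j)\cap(x+\bW_0(x))]}{\balpha(m)r_j^m}=1
\]
at almost every $x\in A$. The same disks differentiate every locally square summable function. The conclusion fails for every modulus of continuity weaker than Lipschitz.
\end{abstract}

\maketitle
\tableofcontents

\section{Foreword}

Nikod\'ym \cite{NIK} found a set of full measure in a square, each point of which lies on a line that meets the set nowhere else. Zygmund's conjecture predicts that, when the line is a Lipschitz function of the point, Lebesgue's differentiation theorem holds along the lines; see \cite{LL}. To state it in any dimension, let $1\le m\le n-1$, let $S\subset\R^n$ be a Borel set, and let $\bW_0:S\to\bG(n,m)$ be a Lipschitz map into the Grassmannian. Put
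\[
\bD(x,r)=\bB(x,r)\cap(x+\bW_0(x)).
\]
This disk has $\calH^m$ measure $\balpha(m)r^m$. The question is whether every $f\in L^2_{\rm loc}(\R^n)$ satisfies
\begin{equation}\tag{$*$}\label{star}
\frac1{\balpha(m)r^m}\int_{\bD(x,r)}|f-f(x)|\,d\calH^m\longrightarrow0\qquad(r\to0)
\end{equation}
at almost every $x\in S$. De Pauw \cite{DP} proved, for all $m$ and $n$, that at almost every point of a Borel set $A\subset S$
\[
\limsup_{r\to0}\frac{\calH^m(A\cap\bD(x,r))}{\balpha(m)r^m}\ge\frac1{2^n}.
\]

Real analytic fields are treated in \cite{BOU89,SS}. Long \cite{LONG} recently proved \eqref{star} for all Lipschitz fields of codimension $n-m=1$, and the planar singular integral analogue is proved in \cite{OAI}. Li and Zhang \cite{LZ} obtained \eqref{star} for complex and quaternionic hyperplanes, and for other fields with $m\ge n-m$ under geometric hypotheses. As far as we know, the conjecture is open for general Lipschitz fields in every codimension $n-m\ge2$, beginning with lines in $\R^3$.

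Assani \cite{ASS} showed that, for $m=1$ and any $n$, the averages converge in norm, and his argument adapts to any $m$. Passing to a subsequence, one can already raise De Pauw's constant to $1$. That subsequence depends on the set $A$, however, and does not give a differentiation basis. Norm convergence cannot give more. For example, translations by nonzero numbers $a_j\to0$ converge strongly to the identity, yet along every subsequence there is a bounded $f$ for which $f(x+a_j)$ fails to converge almost everywhere \cite{BOU88}.

We prove that the radii can be chosen before the set. {\it For every Lipschitz field, in any dimension and codimension, \eqref{star} holds for all $f\in L^2_{\rm loc}$ along every sequence of radii that decreases fast enough.} We also show that the Lipschitz hypothesis is the exact threshold, both for this result and for De Pauw's. {\it Nikod\'ym sets exist for fields with any prescribed modulus of continuity weaker than Lipschitz.} Continuous examples are discussed in \cite{DP}, and the failure of the maximal inequality for H\"older fields in \cite{LL}.

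We do not obtain \eqref{star} along all radii. The required rate of decrease depends on the field, and our proof gives no estimate for it.

\section{Sketch of proof}

A \emph{gauge} is a function $\psi:(0,\infty)\to(0,\infty)$ with $\psi(r)\le r/2$. A sequence $(r_j)_{j\ge1}$ of positive numbers is \emph{$\psi$-sparse} if $r_{j+1}\le\psi(r_j)$ for all $j$. Our main result, \ref{main}, is the following.

\begin{Theorem*}
For every Lipschitz $\bW_0:S\to\bG(n,m)$ there is a gauge $\psi$ such that, along every $\psi$-sparse sequence and for every $f\in L^2_{\rm loc}(\R^n)$, \eqref{star} holds almost everywhere in $S$.
\end{Theorem*}

Polar coordinates reduce the problem to the averages
\[
\calA_rf(x)=\frac1r\int_0^rf(x+tv(x))\,dt
\]
along Lipschitz vector fields $v$ in $\R^d$. Suppose first that each $\calA_r$ is compact. It then ignores the very fine oscillations of $f$, and it preserves the very coarse ones. For sparse radii the remaining ranges of scales are disjoint, and orthogonality finishes the proof.

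To test for compactness we iterate $\calA_r\calA_r^*$, as Christ, Nagel, Stein and Wainger \cite{CNSW} do for smooth families of curves. This leads to chains of intersecting lines. If the endpoint of a long chain depends on its parameters with rank $d$, compactness follows. Otherwise some set of lines of positive measure is tangent to an invariant field $V$ of $k$-planes, with $k<d$ (section 5).

The main step, in section 6, shows that chains of these lines then lie in \emph{algebraic} sets of dimension at most $k$. An algebraic set that contains a piece of a line contains the whole line. In particular it contains the part near the center $x$, about which the intersections give no direct information. Projecting onto $\R^k$ maps lines to lines, so we can argue by induction on the dimension (section 7).

The difficulty is that $V$ is only measurable and $v$ has only one derivative, so the theorem of Frobenius does not apply. Straightness supplies the missing derivatives. We consider the ring of functions that are approximately differentiable and are rational along the lines, and we prove that it is stable under a Lie algebra of derivations of rank at most $k$. We can then speak of a polynomial vanishing to high order along a formal leaf, and propagate this vanishing along chains. This last counting argument follows a pattern familiar in algebraic geometry; compare \cite{NAD,BOST}.

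The second result, \ref{sharp}, comes from superposing flattened copies of Falconer's Nikod\'ym set \cite{FAL}.

\begin{Theorem*}
Let $\omega$ be positive and nondecreasing, with $\omega(t)/t\to\infty$ as $t\to0$. There are a field $\bW_0:\R^n\to\bG(n,m)$ with modulus of continuity $\omega$ and a compact set $A$ of positive measure such that $A\cap(x+\bW_0(x))=\{x\}$ for all $x\in A$.
\end{Theorem*}

\section{Preliminaries}

\begin{Empty}
Sets and functions are taken to be Borel. We write $|E|$ for the Lebesgue measure of $E$, or for its product measure when parameters are present. The orthogonal projection onto a subspace $W$ is $P_W$, and the distance between two subspaces is $\|P_W-P_{W'}\|$. A \emph{bundle} is a map whose values are linear subspaces of some $\R^q$, of possibly varying dimension. We identify a bundle $B$ with the matrix valued map $P_B$. We refer to \cite{FED} for geometric measure theory and to \cite{BCR} for semialgebraic sets.
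\end{Empty}

\begin{Empty}[Rank and null sets]\label{rank}
{\it Let $\Phi$ be a Lipschitz map from an open subset of $\R^N$ to $\R^d$, let $1\le k\le d$, and let $\calH^k(S)=0$. Then $D\Phi$ has rank less than $k$ almost everywhere on $\Phi^{-1}(S)$.}

Indeed, for each coordinate projection $\pi:\R^d\to\R^k$ the set $\pi(S)$ is null. By the coarea formula, $D(\pi\circ\Phi)$ has rank less than $k$ almost everywhere on $\Phi^{-1}(S)$.
\end{Empty}

\begin{Empty}[Tame maps]\label{tame}
A map $\phi$ on $Y\subset\R^d$ is \emph{tame} if almost all of $Y$ is covered by countably many sets on which $\phi$ is Lipschitz. By Lipschitz extension and Rademacher's theorem, $\phi$ has an approximate differential $D\phi$ almost everywhere. This differential is \emph{local}: two tame maps that agree on a set have the same differential almost everywhere on that set. The usual rules hold for sums, products, quotients and bi-Lipschitz changes of variable. We use three further facts.
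\begin{enumerate}
\item {\it If every subset of $Y$ of positive measure contains a set of positive measure on which $\phi$ is tame, then $\phi$ is tame.} This follows by exhaustion.
\item {\it A semialgebraic function of a tame map is tame.} A semialgebraic map is $C^1$ on each of finitely many cells, hence Lipschitz on each of countably many sets covering its domain.
\item {\it Let $\Gamma\subset Y\times(0,1)$ have sections $\Gamma_y$ of positive measure. Let $B(y,t)\subset\R^q$ be a bundle on $\Gamma$ that is tame in $y$ for almost every $t$. Let $B(y)$ be the largest subspace contained in $B(y,t)$ for almost every $t\in\Gamma_y$. Then $B(y)$ is tame.}
\end{enumerate}
We call $B(y)$ the \emph{essential intersection}. It is Borel, being the kernel of $\int_{\Gamma_y}(1-P_{B(y,t)})\,dt$. A subspace strictly larger than $B(y)$ is cut down by $B(y,t)$ for a set of $t$ of positive measure. Hence, for each $y$, we have $B(y)=\bigcap_{i\le q}B(y,t_i)$ for a set of $(t_1,\dots,t_q)\in\Gamma_y^q$ of positive measure. Fubini's theorem, (1) and (2) now give (3).
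\end{Empty}

\begin{Empty}[Graphs]\label{graphs}
For $1\le k<d$, a \emph{$k$-graph} consists of a coordinate projection $\pi:\R^d\to\R^k$ and a Lipschitz map $\gamma:\R^k\to\R^d$ with $\pi\circ\gamma=\mathrm{id}$. We denote it by its image $\Sigma=\gamma(\R^k)$. Under locally uniform convergence the graphs form a $\sigma$-compact metrizable space, hence a standard Borel space.

{\it Let $S\subset\R^d$ be any set. Suppose that the restrictions to $S$ of the polynomials of degree at most $D$ form a space of dimension $O(D^k)$. Then there are countably many open sets $U_i$, covering $S$ up to an $\calH^k$ null set, such that each $S\cap U_i$ lies in a $k$-graph.}

Indeed, the hypothesis bounds the Hilbert function of the real Zariski closure of $S$, which therefore has dimension at most $k$. Outside an algebraic set of dimension less than $k$, this closure is locally a smooth $k$-dimensional submanifold \cite[\S\S2.8, 3.3]{BCR}.
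\end{Empty}

\section{Common setting}

\begin{Empty}[Setting for the next two sections]\label{setting}
We assume the following.
\begin{enumerate}
\item $v:\R^d\to\R^d$ satisfies $|v|\le L$ and $\Lip v\le L$, where $L\ge1$.
\item $r_0=1/(2L)$ and $I=(0,r_0)$.
\item $E\subset\R^d$ is bounded and $|E|>0$.
\item At every point of $E$, the map $v$ is differentiable and nonzero.
\end{enumerate}
Put
\[
T_t(x)=x+tv(x),\qquad M_x(t)=1+tDv(x).
\]
For $t\in I$, the map $T_t$ is a bijection of $\R^d$, and $T_t$ and $T_t^{-1}$ are $2$-Lipschitz. Both are also Lipschitz in $t$. In particular, for $r\le r_0$, the operator $\calA_r$ has norm at most $2^d$ on $L^1$ and on $L^2$.
\end{Empty}

\begin{Empty}[Flags and chains]\label{chains}
A \emph{flag} is a pair $(x,t)\in E\times I$. Its \emph{center} is $x$ and its \emph{point} is $T_tx$. A \emph{chain} of length $N$ is a sequence of vertices $z_0,\dots,z_N$ with
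\[
z_i=T_{t_i}^{\pm1}(z_{i-1}),
\]
where the signs alternate and each step joins the center and the point of a flag with time $t_i$. For either choice of the first sign, we measure sets of chains in the coordinates $(z_0,t_1,\dots,t_N)$. Since the $T_t$ are bi-Lipschitz, replacing $z_0$ by another vertex does not change the null sets.

The \emph{direction} of a flag $(x,t)$ is $v(x)$ when read at its point, and $M_x(t)^{-1}v(x)$ when read at its center. Along a chain, the maps $M_x(t)^{\pm1}$ identify the tangent spaces at all the vertices. The \emph{span} of the chain is the subspace generated by the directions of its flags, and it can be read at any vertex. By the chain rule, the span read at $z_N$ is the image of the differential of the Lipschitz map $(t_1,\dots,t_N)\mapsto z_N$, with $z_0$ fixed.
\end{Empty}

\begin{Empty}[Invariant systems]\label{systems}
An \emph{invariant system of rank $k$} is a set $G$ of flags of positive measure, together with maps $\Pi,V:\R^d\to\bG(d,k)$, such that
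\[
v(x)\in V(T_tx)=M_x(t)\Pi(x)\qquad\text{for all }(x,t)\in G.
\]
There is a trivial one of rank $d$. We let $k(E)\in\{1,\dots,d\}$ be the least rank that occurs.
\end{Empty}

\section{Long chains and compactness}

\begin{Proposition}\label{span}
If $N\ge3^d$, the span of almost every chain of length $N$ has dimension at least $k(E)$.
\end{Proposition}

\begin{proof}
We may take $N=3^d$. Suppose that a set of chains of positive measure have span of dimension less than $k(E)$. Cut such a chain into three equal parts. If one part has a smaller span than the whole, pass to that part and repeat. Spans are nonzero, so this happens fewer than $d$ times. We reach a subchain whose three thirds all have the same span. On a set of chains of positive measure, the position and length of this subchain are constant, and so is the dimension $k'<k(E)$ of its span.

Let $(x,t)$ be the first flag of the middle third. Removing it leaves a chain issuing from $x$, with times $p$, and a chain issuing from $T_tx$, with times $p'$. Each contains a full third. Let $\Pi(x,p)$ and $V(T_tx,p')$ be their spans, read at $x$ and at $T_tx$. Then
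\[
v(x)\in V(T_tx,p')=M_x(t)\Pi(x,p)
\]
for a set of $(x,t,p,p')$ of positive measure. By Fubini's theorem we can fix $p$ and $p'$ so as to obtain an invariant system of rank $k'$. This is a contradiction.
\end{proof}

We write $\bE_i$ for the conditional expectation with respect to the dyadic cubes of side $2^{-i}$.

\begin{Proposition}\label{compact}
If $k(E)=d$ and $0<r\le r_0$, then
\[
\lim_{i\to\infty}\ \sup_{\|f\|_2\le1}\|\calA_r(f-\bE_if)\|_{L^1(E)}=0.
\]
\end{Proposition}

\begin{proof}
The adjoint is $\calA_r^*g(y)=r^{-1}\int_0^rg(T_t^{-1}y)J(t,y)\,dt$, with a Jacobian $0\le J\le2^d$. Let $K=\ind_E\calA_r\calA_r^*\ind_E$ and $N=3^d$. Then $K^Ng(x)=\int g\,d\mu_x$, where $\mu_x$ is at most a constant times the distribution of the endpoint of the chains of length $2N$ issuing from the center $x$. By \ref{span} and \ref{rank}, $\mu_x$ is absolutely continuous for almost every $x\in E$.

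Let $g_i\to0$ weakly$^*$ in $L^\infty(E)$. Then $K^Ng_i\to0$ boundedly and almost everywhere. Since $K$ is positive semidefinite, the spectral theorem and H\"older's inequality give
\[
\|\calA_r^*g_i\|_2^2=\la Kg_i,g_i\ra\le\la K^Ng_i,g_i\ra^{1/N}\|g_i\|_2^{2-2/N}\longrightarrow0.
\]

Now let $\|f_i\|_2\le1$ and $h_i=f_i-\bE_if_i$, so that $h_i\to0$ weakly in $L^2$. Put $g_i=\ind_E\operatorname{sign}(\calA_rh_i)$. Every subsequence has a further subsequence along which $g_i$ converges weakly$^*$, and along it $\calA_r^*g_i$ converges in $L^2$. Hence $\|\calA_rh_i\|_{L^1(E)}=\la h_i,\calA_r^*g_i\ra\to0$.
\end{proof}

\section{Algebraic leaves}

\begin{Empty}[Functions that are rational along the lines]\label{rational}
Let $G$ be a set of flags of positive measure. Let $X$ be the set of $x$ for which $G_x=\{t:(x,t)\in G\}$ has positive measure. Let $Y$ be the set of $y$ for which $\{t:(T_t^{-1}y,t)\in G\}$ has positive measure. Almost every flag of $G$ has its center in $X$ and its point in $Y$. A subset of $Y$ is null if and only if the flags of $G$ with their point in it form a null set. In this section, ``almost every flag'' refers to $G$.

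A function $\phi$ on $Y$ is \emph{rational} if there is an integer $e$ with the following property. For almost every $x\in X$ there is a rational function $\phi_x$ of one variable, of degree at most $e$, such that
\[
\phi(T_tx)=\phi_x(t)\qquad\text{for almost every }t\in G_x.
\]
Vectors, matrices and bundles are rational if their entries are. Rationality persists when $G$ is made smaller.

Rational functions form a ring. Together with $\phi$, this ring contains the function equal to $1/\phi$ where $\phi\ne0$ and to $0$ elsewhere. The bundle spanned by finitely many rational vectors is rational. Indeed, along a line its projection is $R(R^*R)^{-1}R^*$, where the columns of $R$ form a maximal subfamily independent over $\R(t)$. Hence orthogonal complements and finite intersections of rational bundles are rational. All these operations also preserve tameness.

We let $\calK$ be the ring of functions on $Y$ that are both tame and rational, modulo null sets. It contains the polynomials.
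\end{Empty}

\begin{Lemma}\label{derivative}
Let $\phi\in\calK$. The coefficients of $\phi_x$, written in lowest terms with monic denominator, are tame functions of $x$. Differentiating them defines a rational function $\nabla_x\phi_x$ of $t$, and the following hold.
\begin{enumerate}
\item $\phi_x'(t)=\la\nabla\phi(T_tx),v(x)\ra$ for almost every flag.
\item $\nabla_x\phi_x(t)=M_x(t)^*\nabla\phi(T_tx)$ for almost every flag. In particular, $\nabla\phi$ is rational.
\item For almost every $x$, each pole of $\nabla_x\phi_x$ on the Riemann sphere is a pole of $\phi_x$, and its order is larger by at most one.
\end{enumerate}
\end{Lemma}

\begin{proof}
A rational function of degree at most $e$ is determined, semialgebraically, by its values at $2e+1$ points. For almost every $x$, these values are $\phi(T_{t_i}x)$ for almost every $(t_0,\dots,t_{2e})\in G_x^{2e+1}$. The coefficients are therefore tame, by Fubini's theorem and \ref{tame}(1),(2).

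Suppose that $\phi$ agrees with a Lipschitz function $\tilde\phi$ on $Y_1\subset Y$. For almost every flag with point in $Y_1$, the function $\tilde\phi$ is differentiable at $T_tx$, and $t$ is an accumulation point of $\{s:\tilde\phi(T_sx)=\phi_x(s)\}$. This gives (1). For (2), fix $t$ and differentiate $\phi(T_tx)=\phi_x(t)$ in $x$, using locality.

For (3), write $\phi_x=a/b$ in lowest terms, and $b=\prod_ib_i^{\,i}$ with $b_i$ monic, squarefree and pairwise coprime. These polynomials have tame coefficients. By locality we may suppose that their degrees are constant. Then (3) can be read off from
\[
\nabla_x\phi_x=\frac{\nabla_xa}{b}-\phi_x\sum_ii\,\frac{\nabla_xb_i}{b_i}.\qedhere
\]
\end{proof}

The gradient $\nabla\phi$ need not be tame. The next lemma is the source of the extra regularity.

\begin{Lemma}\label{hull}
Let $w:G\to\R^q$ be tame in $x$ for almost every $t$. Let $c:Y\to\R^q$ be rational, with $c(T_tx)\perp w(x,t)$ for almost every flag. Then there is a tame and rational bundle $B$ on $Y$ such that $c\in B$ almost everywhere and $B(T_tx)\perp w(x,t)$ for almost every flag.
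\end{Lemma}

\begin{proof}
Choose $e$ so that, for almost every $x$, clearing denominators turns $c_x$ into a polynomial of degree at most $e$. Let $\calP$ be the space of $\R^q$ valued polynomials in $t$ of degree at most $e$. Let $B_0(y)$ be the essential intersection of the $w(x,t)^\perp$ over the flags of $G$ with point $y$. Given $B_j$, put
\[
\calP_j(x)=\{a\in\calP:a(t)\in B_j(T_tx)\text{ for almost every }t\in G_x\}.
\]
Let $B_{j+1}(y)$ be the essential intersection of the spaces $\{a(t):a\in\calP_j(x)\}$ over the flags of $G$ with point $y$. All these bundles are tame, by \ref{tame}(3). For almost every flag,
\[
B_{j+1}(T_tx)\subset\{a(t):a\in\calP_j(x)\}\subset B_j(T_tx).
\]
Thus $B_j$ and $\calP_j$ decrease with $j$, and almost everywhere they are eventually constant. Their limits $B$ and $\calP_\infty$ are therefore tame. For almost every flag we have $B(T_tx)=\{a(t):a\in\calP_\infty(x)\}$, so $B$ is rational.

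Clearly $B\subset B_0$ and $c\in B_0$. If $c\in B_j$ almost everywhere, then $c_x$ with its denominators cleared belongs to $\calP_j(x)$, and so $c\in B_{j+1}$ almost everywhere. Hence $c\in B$.
\end{proof}

\begin{Empty}[The bundle $H$]\label{H}
From now on $(G,\Pi,V)$ is an invariant system of rank $k=k(E)$. Consider the pairs $(G',H)$, where $G'\subset G$ has positive measure and $H$ is a bundle of constant rank, tame and rational relative to $G'$, with $v(x)\in H(T_tx)$ almost everywhere on $G'$. One example is $(G,\R^d)$. Choose a pair for which $H$ has least rank, and replace $G$ by $G'$. The notation of \ref{rational} now refers to this $G$.
{\it
\begin{enumerate}
\item If $c:Y\to\R^d$ is rational and $c(T_tx)\perp v(x)$ for almost every flag, then $c\perp H$ almost everywhere.
\item $H\subset V$ almost everywhere.
\item If $\phi\in\calK$, then $P_H\nabla\phi\in\calK^d$.
\end{enumerate}
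}
\end{Empty}

\begin{proof}
(1) Apply \ref{hull} with $w=v$. The bundle $H\cap B^\perp$ is tame and rational, and it contains $v(x)$ at $T_tx$ for almost every flag. By minimality it equals $H$ almost everywhere.

(2) The bundle $V$ is rational, because $V(T_tx)=M_x(t)\Pi(x)$. Apply (1) to the columns of $1-P_V$.

(3) By \ref{derivative}, we can apply \ref{hull} to $w=(v(x),\phi_x'(t))$ and $c=(\nabla\phi,-1)$. Since $c\in B$, we have $P_Be_{d+1}\ne0$. The vector $-P_Be_{d+1}/|P_Be_{d+1}|^2$ has the form $(c',-1)$ with $c'\in\calK^d$, and it is orthogonal to $w$. So (1) applies to $\nabla\phi-c'$, and $P_H\nabla\phi=P_Hc'$.
\end{proof}

\begin{Empty}[Derivations]\label{bracket}
For tame vector fields $\xi,Z$ and a tame function $\phi$, write
\[
Z\phi=\la\nabla\phi,Z\ra,\qquad[\xi,Z]=DZ\,\xi-D\xi\,Z.
\]
Let $\calD$ be the set of sections $Z\in\calK^d$ of $V$ such that $Z\phi\in\calK$ for all $\phi\in\calK$. By \ref{H}, the fields $Z_i=P_He_i$ belong to $\calD$. Approximate derivatives need not commute, so the following requires proof.

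{\it If $Z\in\calD$, then $[Z_i,Z]\in\calD$, and $[Z_i,Z]\phi=Z_i(Z\phi)-Z(Z_i\phi)$ for all $\phi\in\calK$.}
\end{Empty}

\begin{proof}
Fix $\phi\in\calK$ and a column $\eta$ of $1-P_V$. Let $\xi$ be a tame section of $H$ on a subset of $Y$. Then $\xi=\sum_i\xi_iZ_i$, so $\xi\phi$ is tame. Put
\[
\tau_1(\xi)=\xi(Z\phi)-Z(\xi\phi)-[\xi,Z]\phi,\qquad\tau_2(\xi)=\la\eta,[\xi,Z]\ra.
\]
It suffices to show that $\tau_1$ and $\tau_2$ vanish. By the product rule and $\eta\perp H$, both are linear over tame functions. Hence each has the form $\tau(\xi)=\la c,\xi\ra$, where $c_i=\tau(Z_i)$ is rational by \ref{derivative}(2). For almost every $t$, the field $v_t=v\circ T_t^{-1}$ is a tame section of $H$ on $Y\cap\{T_tx:(x,t)\in G\}$. By \ref{H}(1), it is enough to check that $\tau_1(v_t)=\tau_2(v_t)=0$ at $T_tx$ for almost every flag.

Write $M=M_x(t)$ and $g=(\nabla\phi)_x$, and note that $Dv_t(T_tx)=Dv(x)M^{-1}$. By \ref{derivative}(2), $M^*g=\nabla_x\phi_x$ as rational functions of $t$. We differentiate in $t$. Since $\phi_x'(t)=(v_t\phi)(T_tx)$, we obtain
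\[
M^*g'+Dv(x)^*g=\nabla_x\phi_x'=M^*\nabla(v_t\phi),
\]
that is, $g'=\nabla(v_t\phi)-(Dv_t)^*g$. Applying \ref{derivative}(1) to $Z\phi$ and to $Z$ gives
\[
v_t(Z\phi)=\la g,Z_x\ra'=\la g',Z\ra+\la g,DZ\,v_t\ra=Z(v_t\phi)+[v_t,Z]\phi.
\]
Thus $\tau_1(v_t)=0$.

Next, the rational vector $M^{-1}Z_x$ takes its values in the fixed space $\Pi(x)$. So does its derivative, which is $M^{-1}(DZ\,v_t-Dv_t\,Z)$. Thus $[v_t,Z]\in M\Pi(x)=V$, and $\tau_2(v_t)=0$.
\end{proof}

\begin{Lemma}[Zero estimate]\label{zero}
There is $G^*\subset G$ of positive measure with the following property. Let $N$ be odd and $y\in\R^d$. Consider the chains of length $N$ that issue from the point $y$ and have all their flags in $G^*$. Let $S$ be the union of the lines $z_N+\R v(z_N)$ over these chains. Then the restrictions to $S$ of the polynomials of degree at most $D$ form a space of dimension $O(D^k)$.
\end{Lemma}

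\begin{proof}
Let $\mathfrak g$ be the Lie algebra of derivations of $\calK$ generated by the $Z_i$. It is spanned by the nested commutators $[Z_{i_1},[Z_{i_2},\dots]]$, so $\mathfrak g\subset\calD$ by \ref{bracket}. Choose $\partial_1,\dots,\partial_l\in\mathfrak g$, with $l$ as large as possible, such that the set $Y'$ where these vector fields are independent has positive measure. They are sections of $V$, so $1\le l\le k$. On $Y'$, every member of $\mathfrak g$ is a combination of the $\partial_i$, with coefficients in $\calK$ by Cramer's rule. We keep only the flags with point in $Y'$.

For a finite word $\beta$ in $\{1,\dots,l\}$, of length $|\beta|$, let $\partial^\beta$ be the corresponding composition. Let $Q$ be a polynomial of degree at most $D$, where $D\ge1$. We record three facts.

(a) On $Y'$, each $\partial^\beta$ is a combination, with coefficients in $\calK$, of the $\partial_1^{j_1}\cdots\partial_l^{j_l}$ with $j_1+\dots+j_l\le|\beta|$. This follows by induction on $|\beta|$, since the commutators of the $\partial_i$ belong to $\mathfrak g$.

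(b) For almost every center $x$ there are rational functions $a_i$ of $t$, independent of $\beta$ and $Q$, such that
\[
(\partial^\beta Q)_x'=\sum_ia_i\,(\partial_i\partial^\beta Q)_x.
\]
This follows from \ref{derivative}(1) and $v(x)=\sum_j\la v(x),e_j\ra Z_j(T_tx)$, after expressing the $Z_j$ in terms of the $\partial_i$.

(c) The degree of $(\partial^\beta Q)_x$ is at most $D+C|\beta|$, for a fixed integer $C$. Indeed, \ref{derivative}(2) gives
\[
(\partial_i\phi)_x=\la M_x^{-1}(\partial_i)_x,\nabla_x\phi_x\ra.
\]
The poles of the vectors $M_x^{-1}(\partial_i)_x$ are bounded in number and in order. The only possible pole of $Q_x$ is $\infty$, with order at most $D$. By \ref{derivative}(3), each application of a $\partial_i$ raises the orders at these points by a bounded amount and creates no other pole.

Discard a null set of flags so that, for all monomials $Q$ and all $\beta$, the following hold at every remaining flag $(x,t)$: (a) holds for $Q$ at $T_tx$; (b) and the bounds on the poles hold at $x$; none of the rational functions involved has a pole at $t$; and $(\partial^\beta Q)(T_tx)=(\partial^\beta Q)_x(t)$. Let $G^*$ be the remaining set. Extending $\partial^\beta Q$ linearly in $Q$, we have the same statements on $G^*$ for all polynomials.

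Call $Q$ \emph{$\kappa$-flat} at $y$ if $(\partial^\beta Q)(y)=0$ whenever $|\beta|<\kappa$. By (a), this amounts to at most $\kappa^l$ linear conditions on $Q$. Let $(x,s)\in G^*$, and let $Q$ be $\kappa$-flat at $T_sx$. By (b) and descending induction on $|\beta|$, the function $(\partial^\beta Q)_x$ vanishes at $s$ to order at least $\kappa-|\beta|$. By (c), it vanishes identically as soon as $\kappa-|\beta|>D+C|\beta|$.

In particular, suppose that $\kappa=(C+2)\kappa'$ with $\kappa'\ge D$. Then $Q$ vanishes on the line $x+\R v(x)$, and $Q$ is $\kappa'$-flat at $T_tx$ whenever $(x,t)\in G^*$. Iterating along a chain, we see that $Q$ vanishes on $S$ if it is $(C+2)^ND$-flat at $y$. The dimension in the statement is therefore at most $((C+2)^ND)^l$.
\end{proof}

\begin{Empty}[Admissible parameters]\label{admissible}
Let $N=3^d$. For $y\in\R^d$ and $p=(t_1,\dots,t_N)\in I^N$, put
\[
\Phi_y(p)=T_{t_N}^{-1}T_{t_{N-1}}\cdots T_{t_2}T_{t_1}^{-1}(y).
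\]
Given a graph $\Sigma$, we call $p$ \emph{admissible for $(y,\Sigma)$} if
\begin{enumerate}
\item $x=\Phi_y(p)$ belongs to $E$;
\item $\Phi_y$ is differentiable at $p$, with rank at least $\dim\Sigma$;
\item $x+tv(x)\in\Sigma$ for all sufficiently small $t\ge0$.
\end{enumerate}
\end{Empty}

\begin{Proposition}\label{leaves}
Suppose that $k(E)<d$. Then for every $y$ in a set of positive measure there is a graph $\Sigma$ such that the parameters admissible for $(y,\Sigma)$ have positive measure.
\end{Proposition}

\begin{proof}
Almost every flag of $G^*$ shares its center with flags of $G^*$ for a set of times of positive measure, and likewise its point. By induction on the length, the chains of length $N$ in $G^*$ have positive measure. In view of \ref{span}, for each $y$ in a set of positive measure there is a set of $p$ of positive measure that define chains in $G^*$ and at which $D\Phi_y$ has rank at least $k$.

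Apply \ref{graphs} to the set $S$ of \ref{zero}. By \ref{rank}, for some $i$ a set of these $p$ of positive measure satisfy $x=\Phi_y(p)\in U_i$. The line $x+\R v(x)$ lies in $S$. Near $x$, it therefore lies in the $k$-graph that contains $S\cap U_i$.
\end{proof}

\section{Induction on the dimension}

\begin{Empty}[Families]\label{families}
A \emph{family} in $\R^d$ consists of a standard Borel space $\Lambda$ with a finite measure $\mu$, and a Borel map $(\lambda,x)\mapsto v_\lambda(x)$ such that every $v_\lambda$ satisfies \ref{setting}(1) with the same $L$. We give $\Omega=\Lambda\times\R^d$ the product measure. The operators $\calA_r$ and $\bE_i$ act in the variable $x$, for each $\lambda$.

Let $E\subset\Omega$ have finite measure and let $f\ge0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{leak}
\|\calA_r(f\ind_{E^c})\|_{L^1(E)}\le\|\calA_r(f^2)\|_{L^1(E)}^{1/2}\,\|\calA_r\ind_{E^c}\|_{L^1(E)}^{1/2}.
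\end{equation}
The last factor tends to $0$ with $r$, because $\calA_r\ind_E\to\ind_E$ in $L^1(\Omega)$. For fixed $\lambda$ this convergence follows, as in \cite{ASS}, from the uniform bound on $\calA_r$ and the density of $C_c(\R^d)$ in $L^1$. Dominated convergence handles the integration in $\lambda$.
\end{Empty}

\begin{Empty}[Good sets]\label{good}
A set $E\subset\Omega$ of finite measure is \emph{good} if there are a gauge $\psi$ and a function $\veps(r)$, tending to $0$ with $r$, with the following property. For every $\psi$-sparse sequence in $(0,r_0]$ and every $0\le f\in L^2(\Omega)$, there is $F\ge0$ on $E$ such that
\[
\|F\|_{L^2(E)}\le4^d\|f\|_{L^2(E)},\qquad
\|(\calA_{r_j}f-F)^+\|_{L^1(E)}\le\veps(r_j)\|f\|_{L^2(\Omega)}\quad\text{for all }j.
\]
The second inequality always holds with $\veps=2^d|E|^{1/2}$, so only small radii matter. By \eqref{leak}, it suffices to test functions $f$ that vanish outside $E$. In particular, subsets of good sets are good.

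{\it A countable union of good sets is good, provided it has finite measure.}

We may suppose that the sets $E_1,E_2,\dots$ are disjoint. Let $\psi_i$ and $\veps_i$ be associated with $E_i$. Choose positive integers $q(r)$ that increase to $\infty$ as $r$ decreases to $0$, so slowly that $\sum_{i\le q(r)}\veps_i(r)\to0$. Put
\[
\psi(r)=\min_{i\le q(r)}\psi_i(r),\qquad
\veps(r)=\sum_{i\le q(r)}\veps_i(r)+2^d\Big|\bigcup_{i>q(r)}E_i\Big|^{1/2}.
\]
In a $\psi$-sparse sequence, the terms with $q(r_j)\ge i$ form a $\psi_i$-sparse tail. On $E_i$, take for $F$ the function associated with that tail.
\end{Empty}

\begin{Proposition}\label{induction}
For every family, every set of finite measure is good.
\end{Proposition}

\begin{proof}
Assume the statement in all dimensions less than $d$; for $d=1$ this is vacuous. By \ref{good} and exhaustion, it suffices to find a good subset of positive measure in a given set $E$ with $0<|E|<\infty$. A set on which $v=0$ is good, with $F=f$. We may therefore suppose that the sections $E_\lambda$ lie in a fixed ball, and that $v_\lambda$ is differentiable and nonzero on $E_\lambda$.

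Let $\Theta$ be the set of triples $(\lambda,y,\Sigma)$ for which the parameters admissible for $(y,\Sigma)$, relative to $v_\lambda$ and $E_\lambda$, have positive measure. The conditions in \ref{admissible} are Borel in $(\lambda,y,\Sigma,p)$, so $\Theta$ is Borel. By the Jankov--von Neumann theorem \cite[18.1, 21.10]{KEC}, its projection to the variables $(\lambda,y)$ is measurable, and over this projection $\Theta$ has a measurable selection.

\medskip
\textsc{Case 1.} {\it The projection is null.}
By \ref{leaves}, for almost every $\lambda$ either $|E_\lambda|=0$ or $k(E_\lambda)=d$. Let $\delta(\lambda,r,i)$ be the supremum in \ref{compact}, for $v_\lambda$ and $E_\lambda$. It is uniformly bounded. It is measurable in $\lambda$, since a countable dense set of functions suffices to compute it. By \ref{compact} and dominated convergence, for each $r\le r_0$ we can choose $i(r)$ such that
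\[
2^{-i(r)}\le r,\qquad\|\delta(\cdot,r,i(r))\|_{L^2(\mu)}\le r.
\]
Put $\psi(r)=4^{-i(r)}$ for these $r$.

Let $(r_j)$ be $\psi$-sparse, and let $f\ge0$ vanish outside $E$. The integers $i(r_j)$ increase. Put $f_0=0$, $f_j=\bE_{i(r_j)}f$, and
\[
F=\sup_jf_j+\Big(\sum_j|\calA_{r_j}(f_j-f_{j-1})|^2\Big)^{1/2}.
\]
Doob's inequality and orthogonality give $\|F\|_2\le(2+2^d)\|f\|_2\le4^d\|f\|_2$. Now write
\[
\calA_{r_j}f=\calA_{r_j}f_{j-1}+\calA_{r_j}(f_j-f_{j-1})+\calA_{r_j}(f-f_j).
\]
The last term has norm at most $r_j\|f\|_2$ in $L^1(E)$. For $j\ge2$, the function $f_{j-1}$ is constant on dyadic cubes whose side lies between $r_j^{1/2}$ and $1$. So the first term equals $f_{j-1}$, except within distance $Lr_j$ of the boundaries of these cubes. The exceptional part of $E$ has measure $O(r_j^{1/2})$, and the integral of the first term over it is $O(r_j^{1/4})\|f\|_2$. Thus $E$ is good.

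\medskip
\textsc{Case 2.} {\it The projection has positive measure.}
There is a Borel set $\Lambda'$ of pairs $\lambda'=(\lambda,y)$, of positive finite measure, on which the selection $(\pi,\gamma_{\lambda'})$ is Borel, the projection $\pi:\R^d\to\R^k$ is constant, and $\Lip\gamma_{\lambda'}$ is bounded. Here $k<d$. Choose $r_*>0$ so that the set $\calC$ of admissible pairs $(\lambda',p)$ for which \ref{admissible}(3) holds on $[0,r_*]$ has positive measure.

On $\Omega'=\Lambda'\times\R^k$, define a family and a map into $\Omega$ by
\[
v'_{\lambda'}=\pi\circ v_\lambda\circ\gamma_{\lambda'},\qquad
\iota(\lambda',\xi)=(\lambda,\gamma_{\lambda'}(\xi)).
\]
Let $\calA'_r$ be the averages of this family. Let $\nu$ be the image of the measure on $\calC$ under $(\lambda',p)\mapsto(\lambda',\pi\Phi_y(p))$. It is nonzero. It is absolutely continuous by \ref{rank}, since $\gamma_{\lambda'}$ maps null sets to $\calH^k$ null sets. The measure $\iota_*\nu$ is the image of the measure on $\calC$ under $(\lambda,y,p)\mapsto(\lambda,\Phi_y(p))$. It is concentrated on $E$, and it is absolutely continuous because $y\mapsto\Phi_y(p)$ is bi-Lipschitz.

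For $\nu$-almost every $(\lambda',\xi)$, the point $x=\gamma_{\lambda'}(\xi)$ satisfies
\[
x+tv_\lambda(x)=\gamma_{\lambda'}\big(\xi+tv'_{\lambda'}(\xi)\big),\qquad0\le t\le r_*.
\]
Choose $E'\subset\Omega'$ of positive finite measure on which this holds and the density of $\nu$ is positive. Then $\iota$ maps the measure on $E'$ to a measure with a density $\sigma$ on $E$. Choose $b>0$ so that $E_0=E\cap\{b\le\sigma\le2b\}$ has positive measure, and replace $E'$ by $E'\cap\iota^{-1}(E_0)$. For $r\le r_*$ and $g\ge0$ we have
\begin{equation}\label{conjugate}
(\calA_rg)\circ\iota=\calA'_r(g\circ\iota)\quad\text{on }E'.
\end{equation}

By the induction hypothesis $E'$ is good, with some $\psi$ and $\veps'$. We show that $E_0$ is good with the same gauge. Let $(r_j)$ be a $\psi$-sparse sequence of small radii, and let $0\le f\in L^2(\Omega)$. Put $f'=(f\circ\iota)\ind_{E'}$, and let $F'$ be associated with $f'$. Define $F$ on $E_0$ so that $F\circ\iota$ is the conditional expectation of $F'$ on $E'$ given $\iota$. Then
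\[
b\|F\|_{L^2(E_0)}^2\le\|F'\|_{L^2(E')}^2\le16^k\|f'\|_2^2\le2b\,16^k\|f\|_{L^2(E_0)}^2,
\]
which is the first required bound. For $r=r_j$, Jensen's inequality and \eqref{conjugate} give
\[
b\|(\calA_rf-F)^+\|_{L^1(E_0)}
\le\veps'(r)\|f'\|_2+\big\|\calA'_r\big((f\circ\iota)\ind_{\Omega'\setminus E'}\big)\big\|_{L^1(E')}.
\]
By \eqref{conjugate} again, $\|\calA'_r(f^2\circ\iota)\|_{L^1(E')}\le2^{d+1}b\|f\|_2^2$. Hence \eqref{leak} shows that the right side is $o(1)\|f\|_2$ as $r\to0$, uniformly in $f$ and in the sequence. Thus $E_0$ is good.
\end{proof}

\section{Flattened Nikod\'ym sets}

In this section points of $\R^n$ are written $(a,b)\in\R^{n-1}\times\R$, and $K_0=[0,1]^n$. For $\sigma\in\R^{n-1}$ and $0<r<1$, put
\[
R(x,\sigma,r)=\{x+(s,\la\sigma,s\ra):r\le|s|\le n\}.
\]
We use the following theorem of Falconer \cite{FAL}; see also \cite[Chapter 11]{MAT}. {\it There is a null set $S_0\subset\R^n$ such that almost every $x\in\R^n$ lies on an affine hyperplane contained in $S_0\cup\{x\}$.}

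\begin{Lemma}\label{block}
Let $0<\veps,r<1$. There are a compact set $K\subset K_0$ with $|K_0\setminus K|<\veps$, and a Lipschitz map $g:\R^n\to\R^{n-1}$ supported in the interior of $K_0$, with the following properties. The map $g$ takes finitely many values on $K$, and the compact set $K^*=\bigcup_{x\in K}R(x,g(x),r)$ has measure less than $\veps$.
\end{Lemma}

\begin{proof}
Take an open set $O\supset S_0$ with $|O|<\veps$. By Fubini's theorem, for almost every $x$ the hyperplane through $x$ contains no vertical line. So $R(x,\sigma,r)\subset O$ for some $\sigma$, which can be taken rational. Thus the open sets $O_\sigma=\{x:R(x,\sigma,r)\subset O\}$, with $\sigma$ rational, cover almost all of $K_0$. Choose finitely many disjoint compact sets $K_i\subset O_{\sigma_i}$, interior to $K_0$, whose union $K$ satisfies $|K_0\setminus K|<\veps$. Choose $g$ equal to $\sigma_i$ on $K_i$.
\end{proof}

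\begin{Lemma}\label{perturb}
Let $A\subset K_0$ be compact, and let $u:\R^n\to\R^{n-1}$ be continuous with finitely many values on $A$. Let $0<\veps,r<1$. There is $L$ such that, for every $0<\delta<1$, there are a compact set $A'\subset A$ and a map $h:\R^n\to\R^{n-1}$ satisfying
\begin{enumerate}
\item $\Lip h\le L$, $|h|\le L\delta$, and $|A\setminus A'|<\veps$;
\item $u+h$ takes finitely many values on $A'$;
\item $R(x,(u+h)(x),r)\cap A'=\emptyset$ for every $x\in A'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_q$ be the values of $u$ on $A$, taken on the disjoint compact sets $A_1,\dots,A_q$. Choose bounded Lipschitz functions $\chi_i$, equal to $1$ on $A_i$ and to $0$ on the other sets. The affine maps
\[
\Psi_{ij}(a,b)=\big(a,\la\sigma_i,a\ra+\delta(b+j)\big),\qquad j\in\mathbb Z,
\]
have determinant $\delta$. For each $i$, the sets $\Psi_{ij}(K_0)$ have disjoint interiors, and at most $C/\delta$ of them suffice to cover $K_0$, with $C$ independent of $\delta$. We use only those $j$. Apply \ref{block} with $\veps/(3qC)$, and put
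\[
h=\sum_i\chi_i\sum_j\delta\,g\circ\Psi_{ij}^{-1}.
\]
We have $\delta\Lip\Psi_{ij}^{-1}\le2+|\sigma_i|$, and the terms of each inner sum have disjoint supports. This gives the bounds on $h$, with $L$ independent of $\delta$.

The compact set $\bigcup_{i,j}\Psi_{ij}(K^*)$ lies in an open set $O$ with $|O|<2\veps/3$. Let
\[
A'=\bigcup_{i,j}\big(A_i\cap\Psi_{ij}(K)\big)\setminus O.
\]
Then $|A\setminus A'|<\veps$. If $x=\Psi_{ij}(z)\in A_i$ with $z\in K$, then $(u+h)(x)=\sigma_i+\delta g(z)$, and
\[
R(x,(u+h)(x),r)=\Psi_{ij}\big(R(z,g(z),r)\big)\subset O.
\]
This proves (2) and (3).
\end{proof}

\section{Proof of the theorems}

\begin{Theorem}\label{main}
Let $1\le m\le n-1$, let $S\subset\R^n$ be Borel, and let $\bW_0:S\to\bG(n,m)$ be Lipschitz. There is a gauge $\psi$ with the following property. For every $\psi$-sparse sequence $(r_j)$ and every Borel $f\in L^2_{\rm loc}(\R^n)$,
\[
\lim_{j\to\infty}\frac1{\balpha(m)r_j^m}\int_{\bD(x,r_j)}|f-f(x)|\,d\calH^m=0
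\]
for almost every $x\in S$. In particular, for every Borel set $A\subset\R^n$,
\[
\lim_{j\to\infty}\frac{\calH^m(A\cap\bD(x,r_j))}{\balpha(m)r_j^m}=\ind_A(x)\qquad\text{for almost every }x\in S.
\]
\end{Theorem}

\begin{proof}
Near any $m$-plane, projecting a fixed basis and orthonormalizing it gives a frame that depends on the plane in a Lipschitz way. So $S$ is a countable union of bounded sets $S_i$, on each of which $\bW_0$ has a Lipschitz orthonormal frame. It suffices to find a gauge $\psi_i$ for each $S_i$. Indeed, if $\psi(r)=\min_{i\le1+1/r}\psi_i(r)$, then every $\psi$-sparse sequence has a $\psi_i$-sparse tail.

Fix $i$, and extend the frame $w_1,\dots,w_m$ to bounded Lipschitz maps on $\R^n$. Let $\Lambda$ be the unit sphere of $\R^m$, with its invariant probability measure $\mu$, and put $v_\lambda=\sum_l\lambda_lw_l$. By \ref{induction}, the set $\Lambda\times S_i$ is good. Decrease its gauge $\psi_i$ so that $\veps(s)\le r$ whenever $s\le\psi_i(r)$. Then $\sum_j\veps(r_j)<\infty$ for every $\psi_i$-sparse sequence in $(0,r_0]$. Fix such a sequence.

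For $0\le g\in L^2(\R^n)$ and $x\in S_i$, polar coordinates give
\[
g^*(x):=\limsup_j\frac1{\balpha(m)r_j^m}\int_{\bD(x,r_j)}g\,d\calH^m
\le m\limsup_j\int_\Lambda\calA_{r_j}g(\lambda,x)\,d\mu(\lambda).
\]
Let $F$ be associated with $g$ as in \ref{good}. The series $\sum_j\int_\Lambda(\calA_{r_j}g-F)^+d\mu$ is summable over $S_i$, so its terms tend to $0$ almost everywhere. Hence $g^*\le m\int_\Lambda F\,d\mu$ almost everywhere, and
\[
\|g^*\|_{L^2(S_i)}\le m4^n\|g\|_2.
\]

Since $S_i$ is bounded, we may suppose that $f\in L^2(\R^n)$. For $\varphi\in C_c(\R^n)$, the upper limit of the averages in the theorem is at most $|f-\varphi|^*+|f-\varphi|$. Its norm in $L^2(S_i)$ is therefore at most $(m4^n+1)\|f-\varphi\|_2$, which can be made arbitrarily small.
\end{proof}

\begin{Theorem}\label{sharp}
Let $1\le m\le n-1$ and $0<\veps<1$. Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(t)/t\to\infty$ as $t\to0$. There are a compact set $A\subset[0,1]^n$ with $|A|\ge1-\veps$ and a map $\bW_0:\R^n\to\bG(n,m)$ such that
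\[
\|P_{\bW_0(x)}-P_{\bW_0(x')}\|\le\omega(|x-x'|)\qquad(x\ne x'),
\]
and $A\cap(x+\bW_0(x))=\{x\}$ for every $x\in A$.
\end{Theorem}

\begin{proof}
Start from $A_0=K_0$ and $u_0=0$. At step $j\ge1$, apply \ref{perturb} to $A_{j-1}$ and $u_{j-1}$, with $2^{-j}\veps$ and $r=2^{-j}$. This gives $A_j$ and $u_j=u_{j-1}+h_j$. The compact set $\bigcup_{x\in A_j}R(x,u_j(x),2^{-j})$ is at a positive distance $d_j$ from $A_j$.

The constant $L$ is known before $\delta$ is chosen. Take $t_0>0$ such that $Lt\le2^{-j}\omega(t)$ for $t\le t_0$. Then take $\delta$ so small that
\[
2L\delta\le2^{-j}\omega(t_0),\qquad nL\delta\le2^{-j}d_i\quad(1\le i<j).
\]
The first condition shows that $h_j$ has modulus of continuity $2^{-j}\omega$. The second shows that $u_j$ converges uniformly to a map $u$ with $n|u-u_j|<d_j$ for all $j\ge1$. Thus $u$ has modulus of continuity $\omega$.

Let $A=\bigcap_jA_j$, so that $|A|\ge1-\veps$. If $x\in A$, then $R(x,u(x),2^{-j})$ misses $A$ for every $j$. Hence the hyperplane $\{x+(s,\la u(x),s\ra):s\in\R^{n-1}\}$ meets $A$ only at $x$. Put
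\[
\bW_0(x)=\{(s,\la u(x),s\ra):s\in\R^m\times\{0\}\subset\R^{n-1}\}.
\]
This plane is a Lipschitz function of $u(x)$, with a constant $C$ that depends only on $n$. Performing the construction with $\omega/C$ in place of $\omega$ proves the theorem.
\end{proof}

\end{document}
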